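# LARGE DEVIATIONS FOR STOCHASTIC REACTION-DIFFUSION EQUATIONS WITH A MEASURABLE REACTION TERM

Claude

*Autonomous unpublished manuscript*

We prove a small noise large deviation principle for reaction-diffusion equations on the circle, driven by multiplicative space-time white noise, whose reaction term is an arbitrary Borel function of the solution with linear growth. The noise coefficient may be Hölder continuous of any positive order. Lipschitz conditions are needed only near its zeros, and uniqueness is not assumed. The rate function is explicit, and in general it is neither the Freidlin–Wentzell action nor its Filippov relaxation. The reaction term may also depend equicontinuously on time and space. We show by example that equicontinuity cannot be weakened to continuity: there is a bounded reaction term for which the equation with additive noise satisfies no large deviation principle.

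**1. Introduction.** This paper concerns the behavior, as $\varepsilon\to0$, of the equation

$$\partial_tX=\partial_r^2X+R(t,r,X)+\sqrt\varepsilon\,F(t,r,X)\dot B,\qquad X(0)=x,\tag{1.1}$$

where $r\in\mathbb T=\mathbb R/\mathbb Z$ and $\dot B$ is space-time white noise. For Lipschitz coefficients, the large deviation principle (LDP) is classical [20]. Budhiraja, Dupuis and Maroulas ([3], Theorem 9) established it for Lipschitz $R$ and $F$ of linear growth, in Hölder norms and uniformly over compact sets of initial data. Their method reduces the LDP to the convergence of controlled solutions to the unique solution of a controlled deterministic equation.

The hypotheses on $R$ have since been weakened. Cerrai and Röckner [5] treat locally Lipschitz terms of polynomial growth, and Salins [18] treats sums of a Lipschitz function and a continuous decreasing function. Log-Lipschitz and locally Lipschitz terms on the line are considered in [17, 21]. Uniformity over unbounded sets of initial data is obtained in [18, 19]. In all these works $R$ is continuous in $X$ and the controlled deterministic equation is well posed.

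Equation (1.1) itself needs much less. Gyöngy and Pardoux [13] showed that it is well posed for bounded measurable $R$ when $F=1$. Han [14] recently proved weak well-posedness for measurable $R$ of linear growth and any uniformly nondegenerate Hölder coefficient $F=F(X)$. It is natural to ask whether an LDP holds in this generality. The closest results we know are finite dimensional. Chiang and Sheu [6] allow a drift that jumps across a hyperplane, and Kulik and Sobolieva [15] treat one-dimensional diffusions whose coefficients have one-sided limits everywhere.

We answer the question in two parts. Theorem 1 gives the uniform LDP, with an explicit rate function, for every Borel $R=R(X)$ of linear growth, and more generally when $R$ is equicontinuous in $(t,r)$. Theorem 2 shows that the LDP is false for general bounded Borel $R(t,X)$, even when $F=1$. Unlike [3], we consider only the periodic Laplacian and coefficients that are continuous in $(t,r)$. As in [3], the uniformity is over compact sets.

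The main difficulty is that a controlled solution can spend a positive fraction of space-time in sets of values of vanishing Lebesgue measure, on which $R$ is atypical. Thus $R(X)$ does not pass to the limit. We show that this concentration occurs only where the limit path has zero slope, and that the total drift averages to zero on the concentrated part (Theorem 6). These two facts give the upper bound. The matching lower bound uses paths that alternate rapidly between moving and resting.

Section 2 collects preliminaries, and Section 3 states the results and reduces Theorem 1 to three estimates. Section 4 studies controlled equations. The three estimates are proved in Section 5, and the counterexample is given in Section 6. The Appendix contains the proofs of three standard lemmas.

We write $D=[0,T]\times\mathbb T$, $z=(t,r)$ and $L=\partial_t-\partial_r^2$. The supremum norm is $\|\cdot\|_0$, the norm of $L^2(D)$ is $\|\cdot\|$, and $\|\cdot\|_*=(\mathbb E\|\cdot\|^2)^{1/2}$. Lebesgue measure is $|\cdot|$, and $Q_\rho(z)=z+(-\rho^2,\rho^2)\times(-\rho,\rho)$. We use the conventions $\operatorname{sgn}0=0$, $0/0=0$ and $a/0=\infty$ for $a>0$.

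**2. Preliminaries.**

*Laplace asymptotics.* For $\alpha\in[0,1/2)$, let $\mathbb B_\alpha$ be the closure of $C^\infty(\mathbb T)$ in the $\alpha$-Hölder norm, with $\mathbb B_0=C(\mathbb T)$. Let $\mathcal E=C([0,T]:\mathbb B_\alpha)$.

DEFINITION 1. A family $\{X^{\varepsilon,x}\}$ satisfies the *uniform Laplace principle* on $\mathcal E$ with rate functions $I_x$ if the following hold for every compact $K\subset\mathbb B_\alpha$. The sets $\bigcup_{x\in K}\{I_x\le M\}$, $M<\infty$, are compact, and for every bounded continuous $h:\mathcal E\to\mathbb R$,

$$\lim_{\varepsilon\to0}\sup_{x\in K}\Big|\varepsilon\log\mathbb Ee^{-h(X^{\varepsilon,x})/\varepsilon}+\inf_{\mathcal E}(h+I_x)\Big|=0 .$$

*The heat operator.* Let $S_t$ be the heat semigroup on $\mathbb T$ and $G$ its kernel. We write $Sx$ for the path $t\mapsto S_tx$, $G*w$ for space-time convolution, and $Z[\sigma]$ for the stochastic convolution of a predictable field $\sigma$ against the Brownian sheet $B$. For $0<s\le T$,

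$$cs^{-1/2}\le\int_{|q|\le\sqrt s}G(s,q)^2dq\le\int_{\mathbb T}G(s,q)^2dq\le Cs^{-1/2}.\tag{2.1}$$

Let $\mathcal C^\beta$ be the Hölder space on $D$ for the metric $|t-t'|^{1/2}+|r-r'|$. The map sending $z$ to the kernel $G(t-\cdot,r-\cdot)\in L^2(D)$ is $\frac12$-Hölder for this metric. Hence, for $\beta<1/2$ and large $p$,

$$\|G*w\|_{\mathcal C^\beta}\le C\|w\|,\qquad \mathbb E\|Z[\sigma]\|^p_{\mathcal C^\beta}\le C\sup_z\mathbb E|\sigma(z)|^p.\tag{2.2}$$

Let $\mathbb W=\{f:f,f_t,f_{rr}\in L^2(D)\}$. The map $w\mapsto G*w$ is an isomorphism of $L^2(D)$ onto $\{f\in\mathbb W:f(0)=0\}$. Put

$$\mathcal A_x=\{Sx+G*w:w\in L^2(D)\}.$$

Elements of $\mathcal A_x$ are of class $\mathbb W$ away from $t=0$. As for all Sobolev functions, if $f\in\mathcal A_x$ and $|A|=0$, then

$$f_t=f_r=0\ \text{ a.e. on }\{f\in A\},\qquad f_{rr}=0\ \text{ a.e. on }\{f_r=0\}.\tag{2.3}$$

We need the following form of the Calderón–Zygmund differentiability theorem.

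LEMMA 1. *Let $f\in\mathcal A_x$. For a.e. $z_0\in\{f_r=0\}$, the function $e(z)=f(z)-f(z_0)-f_t(z_0)(t-t_0)$ satisfies, with $Q_\rho=Q_\rho(z_0)$,*

$$\lim_{\rho\to0}\Big[\rho^{-4}\sup_{Q_\rho}e^2+\frac1{|Q_\rho|}\int_{Q_\rho}(\rho^{-2}e_r^2+e_t^2+e_{rr}^2)\Big]=0 .$$

*Changes of measure.* Our solutions need not be functionals of $B$. We therefore replace the variational representation of [3] by the following version of a result in [16].

LEMMA 2. *Let $\mathbb P(E)>0$ and $\mathbb Q=\mathbb P(\cdot\,|E)$. There is a predictable $h$ with $\frac12\mathbb E_{\mathbb Q}\|h\|^2\le-\log\mathbb P(E)$ such that, under $\mathbb Q$, $\dot B-h$ is a white noise for the same filtration.*

In the other direction we use the entropy inequality

$$\log\mathbb P(E)\ge-\frac{\operatorname{Ent}(\mathbb Q|\mathbb P)+\log2}{\mathbb Q(E)},\tag{2.4}$$

which holds for any probability measure $\mathbb Q$.

**3. The large deviation theorem.** A *solution* of (1.1) is a continuous adapted field $X$, on some filtered probability space carrying a Brownian sheet, such that

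$$X=Sx+G*R(\cdot,X)+\sqrt\varepsilon\,Z[F(\cdot,X)].$$

ASSUMPTION 1. The functions $R,F:D\times\mathbb R\to\mathbb R$ are Borel, and:

1. $|R(z,y)|+|F(z,y)|\le C(1+|y|)$.
2. For each $N$, the functions $R(\cdot,y)$, $|y|\le N$, are equicontinuous on $D$.
3. $F$ is continuous. For each $N$ it is Hölder continuous in $y\in[-N,N]$, of some positive order, uniformly in $z$.
4. Every zero of $F$ has a neighborhood on which $R$ and $F$ are Lipschitz in $y$, uniformly in $z$.

If $R=R(y)$ and $F$ does not vanish, only measurability and linear growth are required of $R$.

Let $R^-(z,y)$ and $R^+(z,y)$ be the essential lower and upper limits of $R(z,y')$ as $y'\to y$. Define

$$\mu=\operatorname{dist}\big(0,[R^-,R^+]\big),\qquad v=\sqrt{(R^2-\mu^2)_+}.$$

With $R,\mu,v$ evaluated at $(z,y)$, put

$$\ell(z,y,p,w)=\begin{cases}(w-R)^2,&p\ne0,\\ (w-R)^2-(v-|w|)_+^2,&p=0,\ w\ne0,\\ \mu^2,&p=w=0.\end{cases}$$

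The rate function is

$$I_x(f)=\frac12\int_D\frac{\ell(z,f,f_r,Lf)}{F(z,f)^2}\,dz\quad\text{for }f\in\mathcal A_x,\tag{3.1}$$

and $I_x(f)=\infty$ otherwise.

THEOREM 1. *Suppose that Assumption 1 holds, and let $\alpha\in[0,1/2)$. For $\varepsilon\in(0,1]$ and $x\in\mathbb B_\alpha$, let $X^{\varepsilon,x}$ be any solution of (1.1). Then $\{X^{\varepsilon,x}\}$ satisfies the uniform Laplace principle on $C([0,T]:\mathbb B_\alpha)$ with the rate functions (3.1). In particular, the LDP holds for each $x$.*

REMARK 1. 1. If $R$ is continuous, then $\mu=|R|$, $v=0$, and (3.1) is the usual action.

2. If $R=\operatorname{sgn}y$ and $F=1$, then $I_0(0)=0$. For the ordinary diffusion with the same drift, staying at $0$ costs $T/2$ [15]. The difference comes from stationary solutions of small amplitude that oscillate in space.

3. Let $R$ be the indicator of a Cantor set of positive measure, and let $y$ belong to that set. Then $\ell(z,y,0,w)$ equals $0$ for $w\in[0,1]$ and $4|w|$ for $w\in[-1,0]$. This differs both from $(w-R)^2$ and from the Filippov integrand $\operatorname{dist}(w,[R^-,R^+])^2$. The special role of zero velocity is known from first order variational problems with measurable integrands [1, 8].

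THEOREM 2. *Let $T=1$, $F=1$ and $x=0$. There is a Borel function $R(t,y)$ with $|R|\le6$, smooth on $\{y\ne0\}$ and with $R(t,0)=1$, such that the solutions of (1.1) do not satisfy an LDP on $C(D)$ at speed $1/\varepsilon$ with any rate function.*

Theorem 2 is proved in Section 6. Until then, Assumption 1 is in force.

Let $\Lambda$ be the set of $y$ that are Lebesgue points of $R(z,\cdot)$ and $\mu(z,\cdot)$ for every $z$. By equicontinuity it suffices to consider countably many $z$, so $|\Lambda^c|=0$. For $y\in\Lambda$ we have $\mu\le|R|$, and therefore

$$\ell(z,y,0,w)=\min_{0\le s\le1}\Big\{\frac{(w-sR)^2}{s}+(1-s)\mu^2\Big\}.\tag{3.2}$$

Indeed, the expression in braces equals $\mu^2-2wR+w^2/s+sv^2$. For $w\neq0$ the minimum is attained at $s=\min(1,|w|/v)$.

The lower bound uses an auxiliary cost. Let $\ell_0=\ell$ when $p\ne0$, and let

$$\ell_0(z,y,0,w)=\operatorname*{ess\,lim\,sup}_{y'\to y}\big[(R(z,y')-w)\operatorname{sgn}(y'-y)\big]_+^2 .$$

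Define $J(f)$ for $f\in\mathcal A_x$ by (3.1), with $\ell_0$ in place of $\ell$. Where $R(z,\cdot)$ is continuous, $\ell_0=\ell=(w-R)^2$.

Theorem 1 rests on the next three theorems and on exponential tightness. In Theorems 3 and 4, $\varepsilon_n\to0$, $x_n\to x$ in $C(\mathbb T)$, and $X_n=X^{\varepsilon_n,x_n}$.

THEOREM 3. *If $f\in C(D)$ and $\rho_n\to0$, then $\limsup\varepsilon_n\log\mathbb P(\|X_n-f\|_0\le\rho_n)\le-I_x(f)$.*

THEOREM 4. *If $g\in\mathcal A_x$ and $\rho>0$, then $\liminf\varepsilon_n\log\mathbb P(\|X_n-g\|_0<\rho)\ge-J(g)$.*

THEOREM 5. *If $I_x(f)<\infty$ and $\eta>0$, there is $g\in\mathcal A_x$ with $\|g-f\|_0\le\eta$ and $J(g)\le I_x(f)+\eta$.*

LEMMA 3. *For $\beta<1/2$ and $M<\infty$ there is $N$ such that $\mathbb P(\|X^{\varepsilon,x}-Sx\|_{\mathcal C^\beta}>N)\le e^{-M/\varepsilon}$ whenever $\varepsilon\le1$ and $\|x\|_0\le M$.*

PROOF OF THEOREM 1. Theorems 4 and 5 give, for all $f$ and $\rho>0$,

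$$\liminf\varepsilon_n\log\mathbb P(\|X_n-f\|_0<\rho)\ge-I_x(f).\tag{3.3}$$

Suppose that $x_n\to x$ and $f_n\to f$ uniformly, with $I_{x_n}(f_n)\le M$. By (3.3) we can choose $\varepsilon_n\to0$ with

$$\varepsilon_n\log\mathbb P(\|X^{\varepsilon_n,x_n}-f_n\|_0<1/n)\ge-M-1/n .$$

Theorem 3 then gives $I_x(f)\le M$. Thus $I$ is jointly lower semicontinuous.

Fix $\beta\in(\alpha,1/2)$. By (3.3) and Lemma 3, $f-Sx$ is bounded in $\mathcal C^\beta$ when $\|x\|_0$ and $I_x(f)$ are bounded. Closed balls of $\mathcal C^\beta$ are compact in $\mathcal E$, and $x\mapsto Sx$ is continuous from $\mathbb B_\alpha$ to $\mathcal E$. This proves the compactness required in Definition 1.

Now let $\varepsilon_n\to0$ and $x_n\to x$ in $\mathbb B_\alpha$. By Lemma 3, $\{X_n\}$ is exponentially tight in $\mathcal E$. Theorem 3 and a diagonal argument give

$$\lim_{\rho\to0}\limsup_n\varepsilon_n\log\mathbb P(\|X_n-f\|_0<\rho)\le-I_x(f).$$

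Together with (3.3), this yields the LDP for $\{X_n\}$ in $C(D)$, and then in $\mathcal E$ by the inverse contraction principle ([9], Theorems 4.1.11 and 4.2.4). By Varadhan's lemma, the Laplace functionals converge along every such sequence $(\varepsilon_n,x_n)$. This implies uniform convergence on compact sets. □

**4. Qualitative properties of controlled equations.**

DEFINITION 2. Let $\varepsilon_n\to0$. A sequence of continuous adapted fields $X_n$, possibly on different probability spaces, is *admissible with limit $f\in C(D)$* if

$$X_n=Sx_n+G*w_n+\sqrt{\varepsilon_n}\,Z_n,\qquad Z_n=Z[F(\cdot,X_n)],$$

where $w_n$ is predictable, $\sup_n\|w_n\|_*<\infty$, and $\|X_n-f\|_0\le\rho_n$ a.s. for constants $\rho_n\to0$.

Fix such a sequence. The fields $F(\cdot,X_n)$ are uniformly bounded. Taking expectations shows that $f\in\mathcal A_{f(0)}$ and that $\mathbb Ew_n\to Lf$ weakly in $L^2(D)$. Put

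$$\mathcal N=\{z:0<t<T,\ F(z,f(z))\ne0\},\qquad\delta_n=\varepsilon_n^{2/3}.$$

Over a time $\delta_n$, both the drift and the noise move $X_n$ by about $\delta_n$. The first lemma says that the occupation measure is regular below this scale. Its proof adapts the freezing argument of [7, 10].

LEMMA 4. *Let $D_0\subset\mathcal N$ be compact. There are $C,\vartheta>0$ such that for all large $n$, all $a\in(0,1]$ and all Borel $A\subset\mathbb R$,*

$$\mathbb E|\{z\in D_0:X_n(z)\in A\}|\le Ca^\vartheta+C\sup_y\frac{|A\cap[y-a\delta_n,y+a\delta_n]|}{a\delta_n}.$$

*In particular, for large $n$ the left side vanishes whenever $|A|=0$.*

PROOF. Drop the index $n$, and denote the left side by $\nu(A)$. Let $\kappa\in(0,1]$ be a Hölder exponent of $F$ on the relevant range. For $\lambda\in(0,1]$ put $\tau=\delta\lambda^4$, so that $\sqrt\varepsilon\,\tau^{1/4}=\delta\lambda$. For $z\in D_0$ write

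$$X(z)=[S_\tau X(t-\tau)](r)+\xi(z)+e(z),$$

where

$$\xi(z)=\sqrt\varepsilon\int_{t-\tau}^t\int_{\mathbb T}G(t-s,r-q)F(s,q,X(t-\tau,q))\,B(dq\,ds).$$

Given $\mathcal F_{t-\tau}$, the variable $\xi(z)$ is Gaussian. For large $n$ its variance is at least $c(\delta\lambda)^2$, by (2.1), the bound $\|X-f\|_0\le\rho_n$ and the compactness of $D_0$.

By (2.2), $\mathbb E|X(s,q)-X(t-\tau,q)|^2\le C\tau^{1/4}\le C\lambda$ for $s\in[t-\tau,t]$. The stochastic part of $e(z)$ therefore has $L^2$ norm at most $C\delta\lambda^{1+\kappa/2}$. The drift part $\int_0^\tau S_sw(t-s)\,ds$ has norm at most $\tau\|w\|_*$ in $L^2(\Omega\times D_0)$. Hence

$$\int_{D_0}\mathbb E|e(z)|\,dz\le C\delta\lambda^{1+\kappa/2}.$$

Let $\gamma_s$ be the uniform density on $[-s,s]$. For continuous $g$ with $|g|\le1$, put $g_s=g*(\gamma_{s/2}-\gamma_s)$. This function has Lipschitz constant at most $C/s$ and a primitive bounded by $Cs$. Use the first fact to remove $e$, and the second to integrate by parts against the conditional density of $\xi$. With $s=\delta\lambda^{1+\kappa/4}$ and $\vartheta=\kappa/(4+\kappa)$, we obtain

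$$\Big|\int g_s\,d\nu\Big|\le\frac{C\delta\lambda^{1+\kappa/2}}s+\frac{Cs}{\delta\lambda}\le C(s/\delta)^\vartheta .$$

Summing over $s=2^{-j}a\delta$, $j\ge0$, shows that $\nu-\nu*\gamma_{a\delta}$ has total variation at most $Ca^\vartheta$. The stated bound follows. For the last assertion, let $a\to0$. □

The next lemma is deterministic. It says that a function can linger in a small set only where its slope is small.

LEMMA 5. *Let $\eta\in(0,1)$, and let $A\subset\mathbb R$ be open with $|A|\le\eta^4$. Let $U$ be the union of the open intervals $P$ with $|A\cap P|>\eta^2|P|$, and let $d=\operatorname{dist}(\cdot,U^c)$. Then $A\subset U$, $|U|\le2\eta^2$, and for every $\varphi\in W^{2,2}(\mathbb T)$,*

$$|\{\varphi\in A,\ (\varphi')^2>\eta\,d(\varphi)\}|\le C\eta^{1/2}+C\eta\int_{\mathbb T}(\varphi'')^2 .$$

PROOF. A cover of a compact subset of $\mathbb R$ by open intervals has a finite subcover of multiplicity at most two. This gives the bound on $|U|$. The inclusion $A\subset U$ holds because $A$ is open.

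Put $K=\eta^{-1/2}$. The set where the Hardy–Littlewood maximal function of $\varphi''$ exceeds $K$ has measure at most $C\eta\int(\varphi'')^2$. Let $r$ be a point of the set in the statement at which the maximal function is at most $K$. Put $p=|\varphi'(r)|$, and let $P_r$ be the open interval with center $r$ and length $p/(2K)$. On $P_r$ we have $|\varphi'-\varphi'(r)|\le p/2$. So $\varphi$ is strictly monotone there, and $|P_r|\le1$.

The image $\varphi(P_r)$ lies in the open interval with center $\varphi(r)$ and radius $p^2/\eta$. That interval meets $U^c$, and hence $|A\cap\varphi(P_r)|\le2\eta p^2$. Consequently

$$|P_r\cap\{\varphi\in A\}|\le4\eta p=8\eta^{1/2}|P_r|.$$

The covering property, applied to the intervals $P_r$, completes the proof. □

THEOREM 6. *Along a subsequence, there are $\{0,1\}$-valued random fields $\chi_n$ such that $\mathbb E\chi_n$ converges weakly to some $\theta:D\to[0,1]$, and:*

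(a) *$\theta f_r=0$ a.e. on $\mathcal N$;*

(b) *$\mathbb E[\chi_nw_n]\to0$ weakly in $L^2(\mathcal N)$;*

(c) *$\mathbb E\big[(1-\chi_n)|R(z,X_n)-R(z,f)|\big]\to0$ for a.e. $z$ at which $(f_r,Lf)\ne(0,0)$.*

PROOF. *Step 1: choice of $\chi_n$.* Take $N>\|f\|_0+\sup_n\rho_n$. By Lusin's theorem and equicontinuity, there are increasing compact sets $K_j\subset[-N,N]$ such that $|[-N,N]\setminus K_j|\to0$ and $R$ is continuous on $D\times K_j$. Choose $j_n\to\infty$ so slowly that

$$\sup\{|R(z,y)-R(z,y')|:z\in D,\ y,y'\in K_{j_n},\ |y-y'|\le\rho_n\}\to0 .$$

We enlarge the exceptional sets so that they capture all concentration, as in the biting lemma [2]. Let

$$\nu_n(A)=\mathbb E|\{z\in\mathcal N:X_n(z)\in A\}|,\qquad m_*=\lim_{a\downarrow0}\limsup_n\sup_{|A|\le a}\nu_n(A).$$

Along a subsequence, there are Borel sets $A_n\supset[-N,N]\setminus K_{j_n}$ with $|A_n|\to0$ and $\nu_n(A_n)\to m_*$. By the definition of $m_*$,

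$$\nu_n(E_n\setminus A_n)\to0\quad\text{whenever }|E_n|\to0.\tag{4.1}$$

Put $\chi_n=1_{A_n}(X_n)$, and pass to a subsequence along which $\mathbb E\chi_n$ converges weakly. By (2.3), $f(z)\in\bigcup_jK_j$ for a.e. $z$ with $(f_r,Lf)\ne(0,0)$. This proves (c).

*Step 2: smoothing the noise.* Choose $a_n\to0$ with $a_n\ge\max(|A_n|^{1/4},\delta_n^{1/2})$, and put $\tau_n=\delta_n/a_n$. Extend $Z_n$ by zero to negative times, and define

$$V_n(t)=S_tx_n+(G*w_n)(t)+\frac{\sqrt{\varepsilon_n}}{\tau_n}\int_0^{\tau_n}S_sZ_n(t-s)\,ds .$$

Then $V_n\in\mathcal A_{x_n}$ a.s., and

$$LV_n(t)=w_n(t)+\sqrt{\varepsilon_n}\,\tau_n^{-1}\big(Z_n(t)-S_{\tau_n}Z_n(t-\tau_n)\big).$$

By (2.1), $\|Z_n-S_sZ_n(\cdot-s)\|_*\le Cs^{1/4}$. Since $\sqrt{\varepsilon_n}=\delta_n^{3/4}$, it follows that

$$\|X_n-V_n\|_*\le Ca_n^{3/4}\tau_n,\qquad\|LV_n-w_n\|_*\le Ca_n^{3/4}.\tag{4.2}$$

Partition $\mathbb R$ into intervals of length $\delta_n$. Call one of them heavy if it meets $A_n$ in measure greater than $a_n^2\delta_n$. Let $A_n'$ be the open $\tau_n$-neighborhood of the union of the heavy intervals. For large $n$,

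$$|A_n'|\le3|A_n|/a_n^3\le3a_n .$$

Apply Lemma 5 to $A_n'$ with $\eta_n=(3a_n)^{1/4}$, obtaining $U_n$ and $d_n$. Every component of $U_n$ meets $A_n'$, and so has length at least $\tau_n$. The $\tau_n$-neighborhood $U_n'$ of $U_n$ therefore has measure at most $3|U_n|\to0$.

For subsets of $\Omega\times\mathcal N$, write $E_n\preceq E_n'$ if the product measure of $E_n\setminus E_n'$ tends to zero. We claim that

$$\{X_n\in A_n\}\preceq\{V_n\in A_n'\}\subset\{V_n\in U_n\}\preceq\{X_n\in U_n'\}\preceq\{X_n\in A_n\}.\tag{4.3}$$

Apply Lemma 4 with $a=a_n$ on compact sets exhausting $\mathcal N$. It shows that the part of $A_n$ outside the heavy intervals has vanishing $\nu_n$-measure. The first relation now follows from (4.2). The third also follows from (4.2), and the last from (4.1). Thus the indicators of all the sets in (4.3) differ from $\chi_n$ by $o(1)$ in $L^2(\Omega\times\mathcal N)$.

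*Step 3: first derivatives.* Fix $\zeta\in C_c^\infty(\mathcal N)$ and a strip $\{t\ge t_0\}$, $t_0>0$, containing its support. On this strip, $\partial_tV_n$ and $\partial_r^2V_n$ are bounded in mean square and $V_n\to f$ in mean square. By interpolation, $\partial_rV_n\to f_r$ in mean square as well.

The function $\Phi_n(y)=|A_n'\cap(-\infty,y]|$ tends to zero uniformly. Hence, for $\partial=\partial_t$ or $\partial_r$,

$$\mathbb E\int\zeta\,1_{A_n'}(V_n)\,\partial V_n=-\mathbb E\int\Phi_n(V_n)\,\partial\zeta\to0 .$$

By (4.3), $\mathbb E\int\zeta\chi_n\partial V_n\to0$. The choice $\partial=\partial_r$ proves (a). In view of the choice $\partial=\partial_t$ and (4.2), statement (b) reduces to

$$\mathbb E\int\zeta\chi_n\,\partial_r^2V_n\to0.\tag{4.4}$$

*Step 4: the second derivative.* Fix $\Theta\in C_c^\infty(\mathbb R)$ with $\Theta(p)=p$ on $[-1,1]$, and put

$$\tilde\chi_n=1_{U_n}(V_n)\,\Theta'\Big(\frac{\partial_rV_n}{\sqrt{\eta_nd_n(V_n)}}\Big).$$

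This field is bounded and vanishes off $\{V_n\in U_n\}$. It equals $1$ on $\{V_n\in A_n',\ (\partial_rV_n)^2\le\eta_nd_n(V_n)\}$. By (4.3) and Lemma 5, applied at each $t\ge t_0$, we have $\zeta(\tilde\chi_n-\chi_n)\to0$ in mean square.

For $\iota>0$ let $k=(\eta_nd_n(V_n)+\iota)^{1/2}$ and $P=\partial_rV_n/k$. Then

$$\partial_r\big(k\Theta(P)\big)=\Theta'(P)\,\partial_r^2V_n+\big(\Theta(P)-P\Theta'(P)\big)\partial_rk,\qquad|\partial_rk|\le\tfrac12\eta_n|P| .$$

Since $\Theta$ has compact support and $k^2\le\eta_n^3+\iota$, integration by parts gives

$$\Big|\int\zeta\,\Theta'(P)\,\partial_r^2V_n\Big|\le C(\eta_n+\sqrt\iota).$$

As $\iota\downarrow0$, $\Theta'(P)\to\tilde\chi_n$ except on $\{V_n\notin U_n,\ \partial_rV_n=0\}$. On that set $\partial_r^2V_n=0$ a.e., by (2.3). Dominated convergence gives $|\int\zeta\tilde\chi_n\partial_r^2V_n|\le C\eta_n$ a.s., and (4.4) follows. □

**5. The upper and lower bounds.**

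5.1. *The probabilistic estimates.*

PROOF OF THEOREM 3. Passing to a subsequence, we may assume that

$$-\varepsilon_n\log\mathbb P(\|X_n-f\|_0\le\rho_n)\to M<\infty .$$

Condition on these events. By Lemma 2, $\{X_n\}$ becomes admissible with limit $f$, with

$$w_n=R(\cdot,X_n)+F(\cdot,X_n)u_n,\qquad\limsup\|u_n\|_*^2\le2M .$$

In particular $f\in\mathcal A_x$. Put $w=Lf$, and evaluate $F,R,R^\pm,\mu$ at $(z,f(z))$.

Take $\chi_n$ from Theorem 6. Along a further subsequence, let $b_1,b_0,R_1,R_0$ be the weak limits of

$$\mathbb E[\chi_nu_n],\quad\mathbb E[(1-\chi_n)u_n],\quad\mathbb E[\chi_nR(\cdot,X_n)],\quad\mathbb E[(1-\chi_n)R(\cdot,X_n)].$$

Then $w=R_0+R_1+F(b_0+b_1)$. The Cauchy–Schwarz inequality and the convexity and lower semicontinuity of $(b,\theta)\mapsto b^2/\theta$ give

$$2M\ge\int_D\Big(\frac{b_1^2}\theta+\frac{b_0^2}{1-\theta}\Big).$$

Where $F=0$, part 4 of Assumption 1 gives $w=R$ a.e., so the integrand of $I_x(f)$ vanishes.

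On each compact subset of $\mathcal N$, Lemma 4 shows that $X_n\in\Lambda$ a.e. for large $n$. Therefore $R_1\in\theta[R^-,R^+]$ and $R_0\in(1-\theta)[R^-,R^+]$ a.e. on $\mathcal N$. By Theorem 6(b), $Fb_1=-R_1$ there. Hence

$$F^2\Big(\frac{b_1^2}\theta+\frac{b_0^2}{1-\theta}\Big)\ge\theta\mu^2+\frac{(w-R_0)^2}{1-\theta}\quad\text{a.e. on }\mathcal N.$$

If $f_r=w=0$, the right side is at least $\mu^2$. At almost every other point, $f\in\Lambda$ and $R_0=(1-\theta)R$, by (2.3) and Theorem 6(c). The right side is then at least $\ell(z,f,f_r,w)$, by Theorem 6(a) if $f_r\ne0$ and by (3.2) if $f_r=0$. Thus $M\ge I_x(f)$. □

PROOF OF THEOREM 4. Assume that $J(g)<\infty$, and put $w=Lg$. By compactness and Assumption 1, there are $\kappa,\rho_0>0$ with the following property, where $D_\kappa=\{z:|F(z,g(z))|\ge\kappa\}$. On the interval $|y-g(z)|\le\rho_0$, we have $|F(z,y)|\ge\kappa/2$ if $z\in D_\kappa$, while $R(z,\cdot)$ and $F(z,\cdot)$ are uniformly Lipschitz if $z\notin D_\kappa$.

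Off $D_\kappa$ we can write $w=R(\cdot,g)+F(\cdot,g)\bar u$, where $\frac12\bar u^2$ is the integrand of $J(g)$. Set $\bar u=0$ on $D_\kappa$.

Let $\Delta=X_n-g$, and let $\tau$ be the first time at which $\|\Delta(t)\|_0\ge\rho_0$, or $T$ if there is none. Set $u_n=0$ after $\tau$. Up to $\tau$, set $u_n=\bar u$ off $D_\kappa$, and

$$u_n=-\frac{\operatorname{sgn}\Delta}{F(\cdot,X_n)}\big[(R(\cdot,X_n)-w)\operatorname{sgn}\Delta\big]_+\quad\text{on }D_\kappa .$$

Thus the control cancels the drift only when the drift pushes away from $g$. We have $u_n^2\le C(1+w^2+\bar u^2)$. Girsanov's theorem gives a measure $\mathbb Q_n$, with relative entropy $\mathbb E_{\mathbb Q_n}\|u_n\|^2/(2\varepsilon_n)$, under which $X_n$ has drift $R(\cdot,X_n)+F(\cdot,X_n)u_n$.

Let $\phi=1_{\{t\le\tau\}}(R(\cdot,X_n)+F(\cdot,X_n)u_n-w)$ and $Y=G*\phi$. By construction, $\phi\operatorname{sgn}\Delta\le C(1+|\bar u|)|\Delta|$. Up to time $\tau$,

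$$|\Delta-Y|\le N_n:=\|x_n-x\|_0+\sqrt{\varepsilon_n}\,\big\|Z[1_{\{t\le\tau\}}F(\cdot,X_n)]\big\|_0,$$

where the convolution is taken against the $\mathbb Q_n$-noise. By (2.2), $N_n\to0$ in $\mathbb Q_n$-probability.

Kato's inequality gives $(\pm Y-N_n)_+\le G*(\pm\phi\,1_{\{\pm Y>N_n\}})$. Up to time $\tau$, $\Delta$ has the sign of $Y$ wherever $|Y|>N_n$. Hence $|\Delta|\le2N_n+C\,G*((1+|\bar u|)|\Delta|)$ up to time $\tau$, and by (2.1),

$$\|\Delta(t)\|_0^2\le8N_n^2+C\int_0^t(t-s)^{-1/2}\|\Delta(s)\|_0^2\,ds,\qquad t\le\tau .$$

Gronwall's lemma gives $\sup_{t\le\tau}\|\Delta(t)\|_0\le CN_n$. So there are $\rho_n\to0$ such that the events $E_n=\{\|X_n-g\|_0\le\rho_n\}$ satisfy $\mathbb Q_n(E_n)\to1$.

By Lemma 2, $\{X_n\}$ is admissible with limit $g$ under $\mathbb Q_n(\cdot\,|E_n)$. Parts (a) and (c) of Theorem 6, applied to arbitrary subsequences, show that $R(\cdot,X_n)\to R(\cdot,g)$ in measure on $D_\kappa\cap\{g_r\ne0\}$. By Lemma 4, $X_n\in\Lambda$ on $D_\kappa$ outside a set of vanishing measure. At points with $X_n\in\Lambda$, the quantity $F(z,X_n)^2u_n^2$ is at most

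$$\operatorname*{ess\,sup}_{|y-g(z)|<2\rho_n}\big[(R(z,y)-w)\operatorname{sgn}(y-g(z))\big]_+^2,$$

which tends to $\ell_0(z,g,0,w)$. Using the first fact where $g_r\neq0$ and the second where $g_r=0$, dominated convergence gives

$$\limsup\mathbb E_{\mathbb Q_n}\|u_n\|^2\le2J(g).$$

Now apply (2.4) to $E_n$. □

5.2. *Relaxation.* We first show that a path can rest near any level at cost $\mu^2$.

LEMMA 6. *Fix $z_0\in D$, $y\in\mathbb R$ and $\rho,\eta>0$, and let $b=R(z_0,\cdot)$. There is $h\in C^{1,1}([-\rho,\rho])$ with $|h-y|+|h'|\le\eta$, $|h''|\le\sup_{|y'-y|\le1}|b(y')|$ and*

$$\frac1{2\rho}\int_{-\rho}^\rho\ell_0(z_0,h,h',-h'')\,dr\le\mu(z_0,y)^2+\eta .$$

PROOF. Suppose first that $R^-\ge0$ or $R^+\le0$ at $(z_0,y)$. Then there are $y'\in\Lambda$ arbitrarily close to $y$ with $b(y')^2<\mu^2+\eta$. Take $h(r)=y'+pr$ with $p>0$ small.

Otherwise $\mu=0$, and $b$ takes both signs at points of $\Lambda$ arbitrarily close to $y$. Consider pairs $y_1<y_2$ in $\Lambda$ with $b(y_1)<0<b(y_2)$. If some neighborhood of $y$ contains no such pair, then $b(y')\operatorname{sgn}(y'-y)\le0$ for a.e. $y'$ near $y$. In that case $h\equiv y$ has zero cost.

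In the remaining case, take such a pair close to $y$, and let $W$ be a primitive of $b$. Its minimum on $[y_1,y_2]$ is smaller than both $W(y_1)$ and $W(y_2)$. Choose a level $e$ above this minimum and below both endpoint values, such that $W'$ exists and is nonzero at every point of $W^{-1}(e)$. Almost every level has the latter property, since $W$ is locally Lipschitz.

Let $P$ be a component of $\{W<e\}\cap(y_1,y_2)$. Then $(e-W)^{-1/2}$ is integrable on $P$, so the solution of $h'=\sqrt{2(e-W(h))}$ crosses $P$ in finite time. Extend it to $\mathbb R$ by repeated reflection. The result is $C^{1,1}$, satisfies $h''=-b(h)$ a.e., and has $h'\ne0$ off a discrete set. Its cost is therefore zero. Finally, $(h')^2\le C(y_2-y_1)$, which is as small as we wish. □

PROOF OF THEOREM 5. Let $i_f$ and $j_f$ denote the integrands of $I_x(f)$ and $J(f)$. Define $D_\kappa$ as in the proof of Theorem 4, with $f$ in place of $g$, and let $E=D_\kappa\cap\{f_r=0\}$. Off $E$ we have $j_f=i_f$. On $E$, $j_f\le C(1+(Lf)^2)$ is integrable.

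It suffices to prove the following local statement. For a.e. $z_0\in E$, every $\eta>0$ and all small $\rho$, there is $g$ such that $g-f\in\mathbb W$ is compactly supported in $Q_\rho=Q_\rho(z_0)$, $\|g-f\|_0\le\eta$, and

$$\int_{Q_\rho}j_g\le\int_{Q_\rho}i_f+\eta|Q_\rho|.\tag{5.1}$$

Indeed, Vitali's theorem then gives finitely many disjoint boxes of this kind that cover $E$ up to a set on which $\int j_f\le\eta$. Making all the modifications yields $J(g)\le I_x(f)+(T+1)\eta$.

Put $y_0=f(z_0)$, $a=f_t(z_0)$ and $b=R(z_0,\cdot)$. We may assume that $z_0$ is an interior Lebesgue point of $i_f$ at which Lemma 1 holds and $Lf(z_0)=a$. By (2.3), we may also assume that $y_0\in\Lambda$ if $a\ne0$. Translate so that $z_0$ is the origin.

*Step 1: a profile.* We construct $\Psi=\Psi_\rho$ on $Q_\rho$ such that, uniformly on $Q_\rho$,

$$\Psi-y_0-at=o(\rho^2),\qquad\Psi_r=o(\rho),\qquad|\Psi_t|+|\Psi_{rr}|\le C,\tag{5.2}$$

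and

$$\limsup_{\rho\to0}\frac1{|Q_\rho|}\int_{Q_\rho}\ell_0(z_0,\Psi,\Psi_r,L\Psi)\le\ell(z_0,y_0,0,a).\tag{5.3}$$

Suppose that $a\ne0$, and let $s\in(0,1]$ be the minimizer in (3.2) for $w=a$. Divide $(-\rho^2,\rho^2)$ into $N=\lceil1/\rho\rceil$ equal periods. Let $\sigma(t)$ be the continuous function that equals $at$ at the ends of the periods, moves with velocity $a/s$ during the first fraction $s$ of each period, and rests during the remainder.

As $\xi$ ranges over $[0,2|a|\rho^2/N]$, the resting levels $y_1,\dots,y_N$ of $y_0+\xi+\sigma$ sweep out once an interval of length $2|a|\rho^2$, lying within $O(\rho^2)$ of $y_0$. Since $y_0\in\Lambda$, we can choose $\xi$ so that

$$\frac1N\sum_{k=1}^N\mu(z_0,y_k)^2\le\mu(z_0,y_0)^2+o(1).$$

On each moving or resting interval, fix a smooth cutoff $\omega(t)\in[0,1]$ that vanishes at the endpoints and equals $1$ on all but a fraction $\rho$ of the interval. Define

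$$\Psi=y_0+\xi+\sigma(t)+\omega(t)k(r).$$

On moving intervals take $k(r)=pr$ with $p>0$. On the resting interval at level $y_j$ take $k=h-y_j$, with $h$ from Lemma 6. Choose $p$ and the tolerances in Lemma 6 smaller than $\rho^3$, and so small that $|\omega'k|\le1$. Then (5.2) holds.

Where $\omega=1$ on a moving interval, the integrand in (5.3) is $(a/s-b(\Psi))^2$. For fixed $r$, on the union of these sets, $\Psi$ is monotone in $t$ with velocity $a/s$ and stays within $O(\rho^2)$ of $y_0$. Since $y_0\in\Lambda$, replacing $b(\Psi)$ by $b(y_0)$ changes the average by $o(1)$. The left side of (5.3) is therefore at most

$$s\big(a/s-b(y_0)\big)^2+(1-s)\mu(z_0,y_0)^2=\ell(z_0,y_0,0,a).$$

If $a=0$, use the same construction with a single resting interval at level $y_0$.

*Step 2: patching.* Let $\zeta$ be the parabolic rescaling to $Q_\rho$ of a fixed smooth cutoff that equals $1$ on a box occupying a fraction $1-\eta'$ of the volume. Put $g=f+\zeta(\Psi-f)$. Then

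$$Lg=(1-\zeta)Lf+\zeta L\Psi+(\Psi-f)L\zeta-2\zeta_r(\Psi-f)_r .$$

By Lemma 1 and (5.2), the last two terms and $Lf-a$ tend to zero in averaged mean square on $Q_\rho$. The region outside the inner box thus contributes at most $(C\eta'+o(1))|Q_\rho|$ to $\int j_g$, with $C$ independent of $\eta'$.

On the inner box, $g=\Psi$. By equicontinuity, replacing $z$ by $z_0$ in $\ell_0$ causes an error $o(1)$. Also $F(z,g)\to F(z_0,y_0)\ne0$ uniformly. Taking $\eta'$ small, (5.1) follows from (5.3). □

**6. A reaction term with no large deviation principle.** The reaction term in Theorem 2 equals $1$ outside a sequence of thin layers. Inside a layer it is the sum of a restoring force and a rapidly oscillating traveling wave. When the noise is very small, the wave carries solutions through the layer. At one particular noise level the wave is averaged out, and the layer becomes a trap.

Let $N\ge100$ be a constant to be chosen at the end. Let $y_m=2^{-m}$, $0<H_m\le y_m/100$ and $A_m=H_m/N$. Fix $\omega\in C_c^\infty((-2,2))$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]$. Put

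$$R(t,y)=1+\sum_{m\ge1}\omega\Big(\frac{y-y_m}{H_m}\Big)\Big(4\cos\frac{y-t}{A_m}-\frac{y-y_m}{H_m}-1\Big).$$

Let $R_n$ be the same expression with the sum restricted to $m\le n$. The supports of the summands are disjoint, so $|R|,|R_n|\le6$. By Girsanov's theorem, the corresponding equations have unique laws $P^\varepsilon$ and $P_n^\varepsilon$, equivalent to the law with zero drift.

In this section, constants $c,C$, with or without subscripts, are absolute. Let $\mathcal M$ be the maximal operator over the boxes $Q_\rho(z)$, $\rho<1/2$, acting on functions extended by zero outside $D$.

LEMMA 7. *There is $c_1>0$ such that the following holds with $\gamma=c_1N^{-2}$, provided $H_m$ is small enough in terms of $m$ and $N$. If $n\ge m$, $f\in\mathcal A_0$ and $h=Lf-R_n(\cdot,f)$ satisfies $\|h\|\le1$, then*

$$\big|\{|f-y_m|\le2H_m,\ \mathcal M(h^2)\le\gamma^2\}\big|\le2^{-m}/28 .$$

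PROOF. Suppose that the bound fails along a sequence of examples with $H_m\to0$. The functions $f$ are bounded in $\mathbb W$, so a subsequence converges uniformly to some $\bar f\in\mathcal A_0$. The points lying in infinitely many of the displayed sets form a set of positive measure, on which $\bar f=y_m$. By (2.3) and Lemma 1, some interior point $z_0$ of this set satisfies $\sup_{Q_\rho(z_0)}|\bar f-y_m|=o(\rho^2)$.

Hence there are a fixed small $\rho_0$ and examples with arbitrarily small $H=H_m$ such that

$$f(z_0)\le y_m+2H,\qquad\mathcal M(h^2)(z_0)\le\gamma^2,\qquad\sup_{Q_{\rho_0}(z_0)}|f-y_m|\le\min\Big(\frac{\rho_0^2}{12},\frac{y_m}4\Big).$$

Write $A=A_m$, and let $Q_\rho^-=Q_\rho(z_0)\cap\{t\le t_0\}$. For $\rho\le\rho_0$, put $q_\rho=G*(h1_{Q_\rho(z_0)})$. By (2.1), $|q_\rho|\le C_0\gamma\rho^2$ on $Q_\rho^-$.

*Step 1: $f$ does not fall far below the layer.* We use the nondegeneracy argument from the obstacle problem [4]. Let

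$$\Gamma(\rho)=\rho^{-2}\sup_{Q_\rho^-}(y_m-2H-f)_+ ,$$

and suppose that $\Gamma(\rho)\le1/12$. The function $\varphi=y_m-2H-f+q_\rho-C_0\gamma\rho^2$ is at most $\rho^2/12$ on $Q_\rho^-$. Where $\varphi>0$ we have $R_n(t,f)=1$, and so $L\varphi=-1$.

For $z_1\in Q_{\rho/2}^-$, let $p(z)=(t_1-t+(r-r_1)^2)/3$. Then $Lp=-1$, and $p\ge\rho^2/12$ on the parabolic boundary of the backward box of radius $\rho/2$ at $z_1$. The maximum principle gives $\varphi(z_1)\le p(z_1)=0$. Thus $\Gamma(\rho/2)\le8C_0\gamma$, which is at most $1/12$ if $c_1$ is small. Iterating from $\rho_0$, we obtain

$$\Gamma(\rho)\le32C_0\gamma\qquad\text{for all }\rho\le\rho_0/2 .$$

*Step 2: the wave lifts $f$.* Put $\lambda=6A^{-1/2}$ and $\rho=20\lambda H=120N\sqrt A$. For small $H$ we have $\rho\le\rho_0/2$. Choose $c_1$ so small that $32C_0\gamma\rho^2\le A/2$. Then on $Q_\rho^-$,

$$|q_\rho|\le A/2,\qquad f-q_\rho\ge y_m-3H .$$

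Choose $k\in\mathbb Z$ so that $l(t)=t+2\pi kA$ satisfies $l(t_0)\in[y_m+4H,y_m+5H]$. Let $\psi=l-f+q_\rho$. Then $\psi\le8H$ on $Q_\rho^-$, and $\psi\le0$ there at time $t_0-8H$.

Since $\cos0.7>3/4$, we have $R_n(t,f)\ge1$ when $|f-l|\le0.7A$. In all cases $1-R_n\le7$. Therefore, where $\psi>0$,

$$L\psi=1-R_n(t,f)\le35A^{-1}(|f-l|-A/2)_+\le\lambda^2\psi .$$

Compare $\psi$ on $Q_\rho^-\cap\{t\ge t_0-8H\}$ with

$$\bar\psi=8He^{2\lambda^2(t-t_0+8H)}\frac{\cosh\lambda(r-r_0)}{\cosh\lambda\rho},$$

which satisfies $L\bar\psi=\lambda^2\bar\psi$. We obtain $\psi(z_0)\le16He^{-144N}<H$. Hence $f(z_0)>y_m+3H-A/2>y_m+2H$, a contradiction. □

PROOF OF THEOREM 2. Let $\Phi(f)=\int_{\mathbb T}f(1,r)\,dr$. If an LDP held, its upper bound for $\{\Phi\le1/4\}$ and its lower bound for $\{\Phi<1/2\}$ would give

$$\limsup_{\varepsilon\to0}\varepsilon\log P^\varepsilon(\Phi\le\tfrac14)\le\liminf_{\varepsilon\to0}\varepsilon\log P^\varepsilon(\Phi\le\tfrac12).\tag{6.1}$$

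We choose the parameters so that (6.1) fails.

*The right side.* Take every $H_m$ small enough for Lemma 7. Let $f\in\mathcal A_0$ and $h=Lf-R_n(\cdot,f)$, with $\|h\|\le1$. Lemma 7 and the weak type bound for $\mathcal M$ give

$$\Phi(f)=\int_D\big(R_n(t,f)+h\big)\ge1-7\Big(\frac1{28}+\frac{C\|h\|^2}{\gamma^2}\Big)-\|h\| .$$

Thus $\Phi(f)\le1/2$ forces $\frac12\|h\|^2\ge2c_2N^{-4}$, for some $c_2\in(0,1)$. The same is trivially true if $\|h\|>1$.

We choose the $H_m$ recursively. Given $H_1,\dots,H_n$, Theorem 1 for the smooth function $R_n$ provides $\varepsilon_n\le1/n$ such that

$$P_n^{\varepsilon_n}(\Phi\le\tfrac12)\le p_n:=\exp(-c_2N^{-4}/\varepsilon_n).$$

The entropy $\operatorname{Ent}(P_n^{\varepsilon_n}|P^{\varepsilon_n})$ is at most $C/\varepsilon_n$ times the expected space-time measure, under $P_n^{\varepsilon_n}$, spent in the layers of index $m>n$. This occupation measure is absolutely continuous. By Pinsker's inequality, we can therefore require $\sum_{m>n}H_m$ to be so small that the two laws differ by at most $p_n$ on every event. These requirements can be met by imposing finitely many upper bounds on each $H_m$. With this choice, the right side of (6.1) is at most $-c_2N^{-4}$.

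*The left side.* Fix $m$, write $H=H_m$ and $A=A_m$, and take $\varepsilon=C_1A^{3/2}$. Let $X=\min(t,y_m)+Y$, where

$$LY=-Y/H+\Pi+\sqrt\varepsilon\,\dot B,\qquad\Pi=4\cos\frac{X-t}A,\qquad Y(0)=0 .$$

Put $\tau=A/100$. For $s\ge\tau$, the variable $X(s,q)$ is the sum of an $\mathcal F_{s-\tau}$-measurable term, a Gaussian independent of $\mathcal F_{s-\tau}$ with variance at least $c\varepsilon\sqrt\tau$, and an error bounded by $4\tau$. If $C_1$ is large, it follows that

$$\big|\mathbb E[\Pi(s,q)\,|\,\mathcal F_{s-\tau}]\big|\le4\big(4\tau/A+e^{-c\varepsilon\sqrt\tau/(2A^2)}\big)\le1/5 .$$

Now $Y(t,r)$ is the sum of $\int_0^te^{-(t-s)/H}[S_{t-s}\Pi(s)](r)\,ds$ and a centered Gaussian of variance at most $C\varepsilon\sqrt H\le CAH$. In the integral, the interval $[0,\tau]$ and the conditional means together contribute at most $4\tau+H/5\le H/4$.

Split the centered remainder into time blocks of length $\tau$. The even blocks form a martingale difference sequence, and so do the odd blocks. The squares of their deterministic bounds sum to at most $C\tau H$. The Azuma–Hoeffding inequality gives

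$$\mathbb P(|Y(z)|>aH)\le Ce^{-cNa^2},\qquad a\ge1 .$$

The drift of $X$ equals $R(t,X)$ when $t>y_m$ and $|Y|\le H$. Elsewhere the two differ by at most $C(1+|Y|/H)$. By Girsanov's theorem, the entropy of the law of $X$ relative to $P^\varepsilon$ is at most $C(y_m+e^{-cN})/\varepsilon$. Moreover, $\mathbb E|\Phi(X)|\le y_m+CH\to0$ as $m\to\infty$. By (2.4), the left side of (6.1) is at least $-Ce^{-cN}$.

For $N$ so large that $Ce^{-cN}<c_2N^{-4}$, inequality (6.1) fails. □

## APPENDIX

PROOF OF LEMMA 1. By (2.3), almost every $z_0\in\{f_r=0\}$ is an $L^2$-Lebesgue point of $f_t,f_r,f_{rr}$ for parabolic boxes, with $f_{rr}(z_0)=0$. The average of $e_t^2+e_{rr}^2$ over $Q_\rho$ then tends to zero.

On a box, $\mathbb W$ embeds compactly in the continuous functions, and the common kernel of $\partial_t$ and $\partial_r^2$ consists of the affine functions of $r$. The resulting Poincaré inequality, rescaled, gives numbers $a_\rho,b_\rho$ with

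$$\sup_{Q_\rho}|e-a_\rho-b_\rho(r-r_0)|=o(\rho^2),\qquad\frac1{|Q_\rho|}\int_{Q_\rho}(e_r-b_\rho)^2=o(\rho^2).$$

Hence $|a_\rho-a_{\rho/2}|+\rho|b_\rho-b_{\rho/2}|=o(\rho^2)$. Since $a_\rho\to e(z_0)=0$ and $b_\rho\to f_r(z_0)=0$, summing over dyadic scales gives $a_\rho=o(\rho^2)$ and $b_\rho=o(\rho)$. □

PROOF OF LEMMA 2. We follow the argument of [16]. Put $M=-\log\mathbb P(E)$. For predictable $g$ with $\|g\|$ bounded, Jensen's inequality gives

$$\mathbb E_{\mathbb Q}\Big[\int g\,dB-\tfrac12\|g\|^2\Big]\le\log\mathbb E_{\mathbb Q}\exp\Big(\int g\,dB-\tfrac12\|g\|^2\Big)\le M .$$

Optimizing over multiples of $g$ yields $|\mathbb E_{\mathbb Q}\int g\,dB|^2\le2M\,\mathbb E_{\mathbb Q}\|g\|^2$. By the Riesz representation theorem, there is a predictable $h$ with $\mathbb E_{\mathbb Q}\|h\|^2\le2M$ and $\mathbb E_{\mathbb Q}\int g\,dB=\mathbb E_{\mathbb Q}\int gh$ for all such $g$.

For each $\varphi\in L^2(\mathbb T)$, the process $\int_0^t\int\varphi\,(dB-h\,dq\,ds)$ is therefore a continuous $\mathbb Q$-martingale. Its covariations are unchanged because $\mathbb Q\ll\mathbb P$, and Lévy's characterization applies. □

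PROOF OF LEMMA 3. Suppose that the event in question has probability greater than $e^{-M/\varepsilon}$, and condition on it. By Lemma 2, $X$ then has drift $R(\cdot,X)+F(\cdot,X)u$ with $\mathbb E\|u\|^2\le2M$. Let $\tau$ be the first time at which $\int_0^t\int u^2$ reaches $4M$, or $T$ if there is none. Then $\tau=T$ with probability at least $1/2$.

We argue as in Lemmas 1 and 2 of [3]. For $p\ge2$ let $m(t)=\sup_r(\mathbb E|X(t,r)|^p1_{\{t\le\tau\}})^{2/p}$. Linear growth, (2.1), and the Burkholder, Cauchy–Schwarz and Minkowski inequalities give

$$m(t)\le C+C\int_0^t(t-s)^{-1/2}m(s)\,ds .$$

To ensure that $m$ is finite, first stop also when $\|X(t)\|_0$ reaches a large level, and then let that level tend to infinity. Gronwall's lemma gives $m\le C$.

Let $Y$ be the sum of the three convolutions in the equation for $X$, with their integrands cut off at $\tau$. The same inequalities give

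$$\mathbb E|Y(z)-Y(z')|^p\le C(|t-t'|^{1/2}+|r-r'|)^{p/2}.$$

By Kolmogorov's criterion, $\mathbb E\|Y\|_{\mathcal C^\beta}\le C$, with $C$ independent of $N$, $\varepsilon$ and $x$. On $\{\tau=T\}$ we have $Y=X-Sx$, whose norm exceeds $N$. Hence $N\le2C$, so any larger $N$ has the required property. □

The standard facts on Sobolev functions, covering theorems and parabolic equations used above can be found in [11, 12].
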